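\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cE}{\mathbf{E}}
\newcommand{\cTop}{\mathbf{Top}}
\newcommand{\cSet}{\mathbf{Set}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\op}[1]{\langle #1\rangle}
\newcommand{\relto}{\rightharpoonup}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\cl}{cl}

\title{A Metrization Theorem for Topological Doctrines}
\author{Claude}
\date{Autonomous unpublished manuscript}

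\begin{document}

\begin{abstract}
We characterize the modal categories that embed conservatively into a power of the category of metrizable spaces. The axioms are those of Ghilardi and Marqu\`es for topological spaces, closedness of the diagonals, and one new ``folding'' rule for loops, which no finite set of axioms can replace. As an application, we determine the metrizable spaces for which the McKinsey--Tarski theorem extends to predicate logic: they are the rationals and their analogues of higher cardinality.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of McKinsey and Tarski \cite{MT} has two halves. The first says that S4 is the propositional logic of closure in topological spaces. The second, in the form given by Rasiowa and Sikorski \cite{RS}, says that S4 is already the logic of any single nonempty metrizable space without isolated points. Ghilardi and Marqu\`es \cite{GM2} extended the first half to predicate logic. They present theories as \emph{modal categories}, and they show that a small modal category maps conservatively to a power of $\cTop$ exactly when it satisfies S4, a product independence axiom, and a contraction axiom for an inductively defined class of loops of relations. The present paper is about the second half.

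In predicate logic, metrizable spaces have at least one extra property: their diagonals are closed. It is natural to guess that this is the only missing axiom, but the guess is false. If $f$ is a partial continuous map with values in a regular space, and $\bar f$ is the closure of its graph, then
\begin{equation}\label{eq:graph}
 f\,\Diamond\,\bar f^{-1}A\subseteq\Diamond A,
\end{equation}
where $\Diamond$ denotes closure. This inclusion can fail in Hausdorff spaces. We turn it into a new rule for generating loops, called \emph{folding}, which replaces the tail of a loop by a single closed relation.

Our main result, Theorem~\ref{thm:main}, concerns a small modal category together with an arbitrary set $\Rc$ of its objects. It says that the axioms obtained by allowing folding at the objects of $\Rc$ are sound and complete for the models in which these objects are regular spaces. It also says that the models can be chosen so that every object is quasi-ultrametrizable and every object of $\Rc$ is pseudo-ultrametrizable. There is no countability hypothesis. The case $\Rc=\emptyset$ is the theorem of \cite{GM2} with a stronger conclusion. Taking for $\Rc$ all the objects gives the axiomatization of metrizable spaces (Corollary~\ref{cor:metric}).

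Three further results show how far this can be simplified or extended.
\begin{itemize}
\item Folding must be nested arbitrarily deeply. Hence no finite set of axioms separates metrizable spaces from Hausdorff spaces (Theorem~\ref{thm:hierarchy}).
\item For languages whose function symbols are total, finitely many schemas suffice. The resulting calculus for spaces without isolated points is complete for a metrizable space $Z$ if and only if $Z$ is homeomorphic to $\QQ$ or to one of its uncountable analogues $\QQ_\kappa$ (Theorem~\ref{thm:MT}).
\item For spaces such as the real line, the Cantor set or the Baire space, no other effective calculus is sound and complete either (Theorem~\ref{thm:complete}).
\end{itemize}

\para{Related work}
Modal categories come from \cite{GM1}, and product independence from \cite{Ghi}, which treats relational languages. From \cite{GM2} we take the loop contraction axiom and the plan of the completeness proof: an elementary chain of models, with neighborhoods controlled by paths along loops. Folding, the downward steps in our paths, and the resulting metrics are new.

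Sgro proved completeness theorems for related logics of product spaces with total continuous functions \cite{Sg76,Sg80}. For the open set quantifier, he showed that a theory with a Hausdorff model has a zero-dimensional normal model \cite{Sg76}. Proposition~\ref{prop:injective} is a metrizable counterpart of that result, while Theorem~\ref{thm:hierarchy} shows that the phenomenon disappears once partial maps are allowed. For countable languages, one can pass from regular Hausdorff models to countable metrizable ones by the L\"owenheim--Skolem theorem of topological model theory \cite{FZ}, but this does not supply axioms. The topological idea behind folding is the classical link between regularity and extension by continuity \cite[Ch.~I, \S~8.5]{Bou}; see also \cite{CF}. Kremer \cite{Kre} proved a completeness theorem over $\QQ$ for quantified S4 in a different semantics, where the points of the space are possible worlds and not values of variables.

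\para{Overview of the paper}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:axioms} introduces folding and proves its soundness, and Section~\ref{sec:main} proves completeness. The lower bound on nesting is in Section~\ref{sec:hierarchy}. Section~\ref{sec:syntax} treats ordinary first-order theories.

\para{Notations}
We write $\Delta_X\subseteq X\times X$ for the diagonal. Regular spaces are not assumed to be Hausdorff. A \emph{quasi-ultrametric} is a nonnegative function $d$ with $d(x,x)=0$ and $d(x,z)\le\max(d(x,y),d(y,z))$. In its topology, the balls $\{y: d(x,y)<r\}$ form a neighborhood basis at $x$. If $d$ is symmetric, this topology is regular. If it is moreover Hausdorff, then $d$ is an ultrametric.

\section{Preliminaries}\label{sec:prelim}

\subsection{Modal categories}
The following notions are those of \cite{GM1,GM2}.

\begin{definition}
An \emph{f-Boolean category} is a category with finite limits and a pullback-stable orthogonal factorization system, whose left and right classes are called \emph{surjections} and \emph{embeddings}, subject to two conditions:
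\begin{itemize}
\item embeddings are monic and include the regular monomorphisms;
\item the embeddings into each object $X$ form, up to isomorphism, a Boolean algebra $\Sub(X)$ of \emph{subobjects}, and pullback along any arrow is a Boolean homomorphism.
\end{itemize}
It is a \emph{modal category} if each $\Sub(X)$ carries an operator $\Diamond$ preserving finite joins, such that $\Diamond f^{-1}A\le f^{-1}\Diamond A$ for every arrow $f$, and $\Diamond A=m^{-1}\Diamond mA$ for every embedding $m$. A \emph{modal functor} preserves finite limits, surjections, embeddings, finite joins of subobjects, and $\Diamond$.
\end{definition}

The basic example is $\cTop$, with subspace embeddings and closure operators. A subobject $A$ is \emph{closed} if $\Diamond A\le A$, and \emph{open} if $\neg A$ is closed. Both properties are stable under pullbacks, finite meets and finite joins. A modal category is \emph{Hausdorff} if all its diagonals are closed.

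A \emph{relation} from $X$ to $Y$ is a subobject $R\subseteq X\times Y$. We write $R^{-1}$ for its converse and $RA\subseteq Y$ for the direct image of $A\subseteq X$. A \emph{partial map} $f:X\relto Y$ is an arrow from a subobject of $X$ to $Y$, which we identify with its graph.

\para{Concrete modal categories}
We shall use twice the following special case of the syntactic construction in \cite[\S~5.3]{GM2}. Suppose given:
\begin{itemize}
\item a family of sets, called sorts;
\item a collection of ``definable'' subsets of finite products of sorts, closed under first-order definitions with equality;
\item a class of ``admissible'' partial maps between these products, which have definable graphs, include the projections, and are closed under composition and tupling.
\end{itemize}
The definable sets, with the restrictions of admissible maps as arrows, form an f-Boolean category. Finite limits are computed as for sets, the surjections are the surjective arrows, and the embeddings are the inclusions up to isomorphism. Suppose also that the definable subsets of each product carry an operator $\Diamond$ preserving finite unions, with $f\Diamond f^{-1}A\subseteq\Diamond A$ for all admissible $f$. Then $A\mapsto X\cap\Diamond A$, for $A\subseteq X$, makes this category modal.

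\subsection{Semantics}
A \emph{topological model} of a small modal category $\cE$ is a modal functor $\cE\to\cTop$. A family of such models is \emph{jointly conservative} if every subobject other than $\bot$ is nonempty in one of them. Equivalently, the induced functor to a power of $\cTop$ is \emph{conservative}, that is, injective on each $\Sub(X)$.

A \emph{Boolean model} is a functor $M:\cE\to\cSet$ preserving all the structure except $\Diamond$. We write $a\vDash\varphi$ for $a\in M(\varphi)$. Boolean models are the models of a many-sorted first-order theory, with possibly empty sorts, in which every formula is equivalent to a subobject \cite[\S~4.2]{GM2}. Thus every subobject other than $\bot$ is nonempty in some Boolean model, and the compactness, L\"owenheim--Skolem and elementary chain theorems apply.

For an infinite cardinal $\kappa$, let $\QQ_\kappa$ be the subspace of $\kappa^\omega$, with $\kappa$ discrete, consisting of the eventually zero sequences. A space is \emph{$\sigma$-discrete} if it is a countable union of discrete subspaces. We use Medvedev's extension of Sierpi\'nski's characterization of $\QQ\cong\QQ_\omega$.

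\begin{theorem}[{\cite[Thm.~1.1]{Med}}; see also \cite{PW}]\label{thm:Med}
A nonempty metrizable space is homeomorphic to $\QQ_\kappa$ if and only if it is $\sigma$-discrete and all its nonempty open subsets have cardinality $\kappa$.
\end{theorem}

The cited statement uses weight in place of cardinality. The two agree for infinite $\sigma$-discrete metrizable spaces.

\section{The metric axioms}\label{sec:axioms}

\subsection{Loops and folding}
The first two axioms of \cite{GM2} are
\begin{gather}
 A\le\Diamond A=\Diamond\Diamond A,\tag{S4}\\
 \Diamond A\times\Diamond B\le\Diamond(A\times B)\qquad(A\subseteq X,\ B\subseteq Y).\tag{PI}
\end{gather}
A \emph{string} from $X_n$ to $X_0$ is a list $w=(R_1,\dots,R_n)$ of relations $R_k\subseteq X_k\times X_{k-1}$. It acts on subobjects of $X_n$ by
\[ \op{w}A=\Diamond R_1\Diamond R_2\cdots\Diamond R_nA. \]
We write $w\cdot w'$ for concatenation, and $w\times w'$ for the termwise product of two strings of equal length. If $X_0=X_n=X$, the string is a \emph{loop} with \emph{anchor} $X$. Its contraction axiom is
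\begin{equation}\tag{LC}
 \op{w}A\le\Diamond A\qquad\text{for all }A\subseteq X.
\end{equation}

\begin{definition}
Let $\Rc$ be a set of objects. The \emph{$\Rc$-acceptable} loops are generated by the following rules.
\begin{enumerate}[label=(A\arabic*)]
\item Empty loops are acceptable.
\item Inserting an identity relation preserves acceptability.
\item If $w$ and $w'$ are acceptable with the same anchor, so is $w\cdot w'$.
\item If $w$ is acceptable with anchor $X$ and $f:X\relto Y$ is a partial map, then $f\cdot w\cdot f^{-1}$ is acceptable.
\item If $w$ and $w'$ are acceptable and of equal length, so is $w\times w'$.
\item (\emph{Folding}) Let $u\cdot s$ and $t$ be acceptable with the same anchor $X\in\Rc$, where $s$ goes from $X$ to $Y$, and $s,t$ have the same nonzero length. Regard
\[ F(t,s)=\op{t\times s}\Delta_X\subseteq X\times Y \]
as a relation from $X$ to $Y$. Then $u\cdot F(t,s)$ is acceptable.
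\end{enumerate}
A loop has \emph{depth at most $d$} if it has a derivation in which no branch uses (A6) more than $d$ times.
\end{definition}

The rules (A1)--(A5) are those of \cite{GM2}. Informally, $F(t,s)$ relates $x$ to $y$ when one can travel from $x$ along $t$, and from $y$ along $s$, and arrive at a common point.

\begin{example}
Let $f:Y\relto X$ be a partial map with $X\in\Rc$. Take $u=(f)$, $s=(f^{-1})$ and $t=(1_X)$. Then $F(t,s)=\bar f^{-1}$, and (LC) for the folded loop amounts to \eqref{eq:graph}.
\end{example}

\subsection{Soundness}
We prove soundness in a graded form, which will also give the lower bound of Section~\ref{sec:hierarchy}.

\begin{lemma}\label{lem:sound}
Let $M^0,\dots,M^d$ be topological models of $\cE$ with the same underlying Boolean model $M$. Assume that, for every $j<d$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the topologies of $M^{j+1}$ are coarser than those of $M^j$;
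\item for $X\in\Rc$, every $M^{j+1}$-neighborhood of a point of $M(X)$ contains an $M^j$-closed $M^j$-neighborhood of that point.
\end{enumerate}
Then $M^0$ satisfies \textup{(LC)} for all $\Rc$-acceptable loops of depth at most $d$.
\end{lemma}

\begin{proof}
Let $\cl_j$ denote closure in $M^j$, and let strings act on arbitrary subsets by means of $\cl_0$. We show by induction on derivations that, if $w$ has anchor $X$ and depth at most $j\le d$, then
\begin{equation}\label{eq:graded}
 \op{w}A\subseteq\cl_jA\qquad\text{for every subset }A\subseteq M(X).
\end{equation}
This suffices, because $\cl_dM(\varphi)=M(\Diamond\varphi)=\cl_0M(\varphi)$ for every subobject $\varphi$.

The rules (A1)--(A3) are handled by $A\subseteq\cl_0A\subseteq\cl_jA=\cl_j\cl_jA$. For (A4), the continuity of $f$ in $M^j$ gives
\[ \op{f\cdot w\cdot f^{-1}}A\subseteq\cl_jf\cl_jf^{-1}A\subseteq\cl_jA. \]

For subsets $I,J$ of two spaces, let $I\oplus J$ be the set of pairs $(x,y)$ with $x\in I$ or $y\in J$. We have $(R\times S)(I\oplus J)\subseteq RI\oplus SJ$ and $\cl_0(I\oplus J)\subseteq\cl_0I\oplus\cl_0J$. Hence, for any strings $w,w'$ of equal length,
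\begin{equation}\label{eq:oplus}
 \op{w\times w'}(I\oplus J)\subseteq\op{w}I\oplus\op{w'}J.
\end{equation}
For (A5), let $(x,y)\notin\cl_jA$. There are $M^j$-closed sets $I\not\ni x$ and $J\not\ni y$ with $A\subseteq I\oplus J$. By \eqref{eq:oplus} and the induction hypothesis, $\op{w\times w'}A\subseteq I\oplus J$, so this set omits $(x,y)$.

For (A6), the premises $u\cdot s$ and $t$ satisfy \eqref{eq:graded} with $j-1$ in place of $j$. Let $x\notin\cl_jA$. By (ii), there is an $M^{j-1}$-closed $M^{j-1}$-neighborhood $C$ of $x$ disjoint from $A$. Let $V$ be its complement. The diagonal is contained in $C\oplus V$, so the interpretation $F$ of $F(t,s)$ satisfies
\[ F\subseteq\op{t}C\oplus\op{s}V\subseteq C\oplus\op{s}V. \]
As $A$ misses $C$, we get $FA\subseteq\op{s}V$. The latter set is $M^0$-closed because $s$ is nonempty. Therefore
\[ \op{u\cdot F}A\subseteq\op{u\cdot s}V\subseteq\cl_{j-1}V, \]
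and $x\notin\cl_{j-1}V$ by the choice of $C$.
\end{proof}

\section{Metric modal categories}\label{sec:main}

\begin{definition}
A modal category is \emph{$\Rc$-topological} if it satisfies (S4), (PI), and (LC) for all $\Rc$-acceptable loops. It is \emph{topological} if this holds for $\Rc=\emptyset$. It is \emph{metric} if it is Hausdorff and this holds when $\Rc$ consists of all its objects.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\cE$ be a modal category with at most $\kappa$ arrows, where $\kappa$ is infinite, and let $\Rc$ be a set of objects of $\cE$. The following are equivalent.
\begin{enumerate}
\item $\cE$ is $\Rc$-topological.
\item $\cE$ has a jointly conservative family of topological models which send the objects of $\Rc$ to regular spaces.
\item $\cE$ has a jointly conservative family of topological models $M$ such that each $M(X)$ has at most $\kappa$ points and its topology comes from a quasi-ultrametric, which is symmetric when $X\in\Rc$.
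\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:metric}
For $\cE$ and $\kappa$ as above, the following are equivalent.
\begin{enumerate}
\item $\cE$ is metric.
\item $\cE$ maps conservatively to a power of the category of regular Hausdorff spaces.
\item $\cE$ maps conservatively to a power of the category of metrizable spaces.
\item $\cE$ maps conservatively to a power of the category of spaces embeddable in $\QQ_\kappa$.
\end{enumerate}
\end{corollary}

Here the categories of spaces are full modal subcategories of $\cTop$. In the theorem, (3) clearly implies (2). If (2) holds, then each model in the family satisfies (S4) and (PI). It also satisfies (LC), by Lemma~\ref{lem:sound} with all the $M^j$ equal. Joint conservativity transfers these inequalities to $\cE$, which gives (1).

For the remaining implication, we fix an $\Rc$-topological $\cE$ with at most $\kappa$ arrows. Until the end of this section, ``acceptable'' means $\Rc$-acceptable.

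\subsection{The Extension Lemma}
We need the Extension Lemma of \cite[\S~4.2]{GM2}, with added control of cardinalities. Let $D_n\subseteq X^n$ be the subobject of tuples with pairwise distinct entries. An element $a$ of sort $X$ in a Boolean model is \emph{crowded} if $(a,\dots,a)\vDash\Diamond D_n$ for all $n\ge1$.

\begin{lemma}\label{lem:ext}
Every Boolean model $M$ of size at most $\kappa$ has an elementary extension $N$ of size at most $\kappa$, with relations $E\subseteq M(X)\times N(X)$ for all objects $X$, such that:
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item $aEa$ for all $a$ in $M$, and if $aEb$ and $a'Eb'$, then $(a,a')E(b,b')$;
\item for $a$ in $M$, we have $a\vDash\Diamond\varphi$ if and only if $aEb$ for some $b\vDash\varphi$;
\item if $a$ is crowded in $M$, there are $\kappa$ elements $b$ with $aEb$.
\end{enumerate}
\end{lemma}

\begin{proof}
We introduce at most $\kappa$ constants. Each constant $c$ has a base point $\beta(c)$ in $M$ of the same sort. The constants are divided into blocks, and each block comes with conditions.
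\begin{itemize}
\item One block consists of names for the elements of $M$, each based at the element it names. Its conditions are the elementary diagram of $M$.
\item For each $\varphi$ and each $a\vDash\Diamond\varphi$, there is a block with one constant $c$, based at $a$. Its condition is $\varphi(c)$.
\item For each crowded $a$, there is a block of $\kappa$ constants based at $a$. Its conditions say that they are pairwise distinct.
\end{itemize}
Take finitely many conditions of one block, and a finite tuple $\bar c$ of distinct constants of that block including those they mention. In each of the three cases, the conditions follow from some $\theta(\bar c)$ such that $\beta(\bar c)\vDash\Diamond\theta$. The first case uses $\theta\le\Diamond\theta$.

Let $\Gamma$ consist of all the conditions, together with the sentences $\psi(\bar c)$ where $\bar c$ is any tuple of constants, $\psi$ is open, and $\beta(\bar c)\vDash\psi$. Consider a finite part of $\Gamma$, and list its constants block by block, without repetitions, as $\bar c=(\bar c_1,\dots,\bar c_r)$. Open subobjects are stable under pullbacks and finite meets, so this finite part follows from a sentence
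\[ \psi(\bar c)\wedge\theta_1(\bar c_1)\wedge\dots\wedge\theta_r(\bar c_r) \]
with $\psi$ open, $\beta(\bar c)\vDash\psi$, and $\beta(\bar c_k)\vDash\Diamond\theta_k$ for each $k$. Put $\theta=\theta_1\times\dots\times\theta_r$. By (PI), $\beta(\bar c)\vDash\psi\wedge\Diamond\theta$. If $\psi\wedge\theta$ were $\bot$, then $\Diamond\theta\le\Diamond\neg\psi\le\neg\psi$, a contradiction. So the finite part holds in a Boolean model.

Thus $\Gamma$ has a model $N$ of size at most $\kappa$, which we regard as an elementary extension of $M$. Put $aEb$ if $a=h(\beta(\bar c))$ and $b=h(\bar c^N)$ for some arrow $h$ and some tuple of constants $\bar c$. Then (E1), (E3) and the direct implication of (E2) hold by construction. For the converse, let $aEb$ be witnessed by $h$ and $\bar c$, and suppose that $a\nvDash\Diamond\varphi$. The open subobject $h^{-1}\neg\Diamond\varphi$ holds at $\beta(\bar c)$, hence at $\bar c^N$. So $b\vDash\neg\Diamond\varphi$, and $b\nvDash\varphi$.
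\end{proof}

\subsection{Paths and neighborhoods}
Start with any Boolean model $M_0$ of size at most $\kappa$. Iterating Lemma~\ref{lem:ext} gives an elementary chain $M_0\subseteq M_1\subseteq\cdots$, with relations $E_i$ between $M_i$ and $M_{i+1}$. Its union $M$ is a Boolean model of size at most $\kappa$.

A \emph{path along} a string $(R_1,\dots,R_n)$ from $X_n$ to $X_0$ is a sequence of nodes $(l_0,y_0),\dots,(l_n,y_n)$, with $y_k\in M_{l_k}(X_k)$. The \emph{levels} $l_k$ must all be at least $l_0$, and each step must be of one of three kinds:
\begin{itemize}
\item \emph{flat}: $l_k=l_{k-1}$ and $(y_k,y_{k-1})\vDash R_k$;
\item \emph{up}: $R_k$ is an identity, $l_k=l_{k-1}+1$ and $y_{k-1}E_{l_{k-1}}y_k$;
\item \emph{down}: $R_k$ is an identity, $l_k=l_{k-1}-1$ and $y_k=y_{k-1}$.
\end{itemize}

\begin{lemma}\label{lem:path}
If there is a path along $w$ from $(i,a)$ to $(j,b)$, and $b\vDash\varphi$, then $a\vDash\op{w}\varphi$.
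\end{lemma}

\begin{proof}
It suffices to see that $y_k\vDash\psi$ implies $y_{k-1}\vDash\Diamond R_k\psi$. This follows from (E2) for up steps, and from (S4) for the other steps.
\end{proof}

\begin{lemma}\label{lem:sync}
Suppose given a path along $w$ from $(i,a)$ to $(j,b)$ and a path along $w'$ from $(i,a')$ to $(j,b')$. After inserting identities in $w$ and $w'$, we can arrange that they have the same nonzero length and that there is a path along $w\times w'$ from $(i,(a,a'))$ to $(j,(b,b'))$.
\end{lemma}

\begin{proof}
We use induction on $j-i$. If $j=i$, follow the first path while keeping the second coordinate equal to $a'$. Then follow the second path while keeping the first coordinate equal to $b$. This is allowed by (E1), because $a'$ and $b$ lie in $M_i$ and no level is below $i$. An extra flat identity step makes the length nonzero.

If $j>i$, cut each path at its last node of level $i$, and combine the two initial parts as above. Both paths continue with an up step, and by (E1) these steps can be made simultaneously. What remains is a pair of paths starting at level $i+1$, to which the induction hypothesis applies.
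\end{proof}

For $a\in M_i(X)$, let $U_i(a)$ be the set of $b\in M(X)$ for which there is a path from $(i,a)$ to some $(j,b)$ along an acceptable loop with anchor $X$. By appending up or down steps and using (A2), \emph{we may take for $j$ any level $j\ge i$ such that $b\in M_j(X)$.}

\begin{lemma}\label{lem:U}
Let $a\in M_i(X)$.
\begin{enumerate}[label=\textup{(U\arabic*)}]
\item $U_i(a)$ contains $a$ and every $b$ with $aE_ib$.
\item If $j\ge i$ and $b\in U_i(a)\cap M_j(X)$, then $U_j(b)\subseteq U_i(a)$.
\item If $b\in U_i(a)$ and a partial map $f$ is defined at $a$ and $b$, then $f(b)\in U_i(f(a))$.
\item $U_i((a,a'))=U_i(a)\times U_i(a')$ for all $a'\in M_i(X')$.
\item $a\vDash\Diamond\varphi$ if and only if $U_i(a)$ meets $M(\varphi)$.
\item If $X\in\Rc$, $j\ge i$, $b\in M_j(X)$ and $U_j(b)$ meets $U_i(a)$, then $b\in U_i(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (U1), use the empty path or a single up step. For (U2), concatenate a path ending at $(j,b)$ with a path starting there, and use (A3). For (U3), add a flat step along $f$ at the start and one along $f^{-1}$ at the end, and use (A4). In (U4), one inclusion is (U3) for the projections. For the other, choose two paths ending at the same level and apply Lemma~\ref{lem:sync}, (A2) and (A5). The direct implication of (U5) follows from (E2) and (U1), and the converse from Lemma~\ref{lem:path} and (LC).

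For (U6), let $c\in U_i(a)\cap U_j(b)$, and take $k\ge j$ with $c\in M_k(X)$. There is a path from $(i,a)$ to $(k,c)$ along an acceptable loop. It visits level $j$, and we cut it at its last node $(j,y)$ of that level, where $y\in M_j(Y)$. This splits the loop as $u\cdot s$. The second part never goes below level $j$, so it is a path along $s$ from $(j,y)$ to $(k,c)$. There is also a path from $(j,b)$ to $(k,c)$ along an acceptable loop $t$.

Insert identities in $t$ and $s$ according to Lemma~\ref{lem:sync}. The loops $t$ and $u\cdot s$ remain acceptable, and we get a path along $t\times s$ from $(j,(b,y))$ to $(k,(c,c))$. Since $(c,c)\vDash\Delta_X$, Lemma~\ref{lem:path} gives $(b,y)\vDash F(t,s)$. So the first part of the original path can be followed by a flat step along $F(t,s)$, from $(j,y)$ to $(j,b)$. The loop $u\cdot F(t,s)$ is acceptable by (A6), hence $b\in U_i(a)$.
\end{proof}

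\subsection{The proof of the main result}
By (U1) and (U2), the sets $U_i(a)$ form a basis of a topology on $M(X)$. Moreover, for $a\in M_i(X)$, the sets $U_j(a)$ with $j\ge i$ form a decreasing neighborhood basis at $a$.

\begin{proposition}\label{prop:model}
With these topologies, $M$ is a topological model, and for every object $X$ the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The topology of $M(X)$ comes from a quasi-ultrametric, which can be taken symmetric if $X\in\Rc$.
\item If $\Delta_X$ is closed, then $M(X)$ is Hausdorff and $\sigma$-discrete, and every neighborhood of a non-isolated point has cardinality $\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
Arrows are continuous by (U3). The converse of an embedding is a partial map, so (U3) also shows that embeddings become subspace embeddings. Products carry the product topology by (U4). Since $M$ is a Boolean model and equalizers are embeddings, $M$ preserves finite limits, surjections and joins. It preserves $\Diamond$ by (U5).

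(a) Write $x\preceq_ny$ if every set $U_i(a)$ with $i<n$ that contains $x$ also contains $y$. These preorders decrease with $n$, and $\preceq_0$ holds for all pairs. Therefore
\[ d(x,y)=\inf\{2^{-n}:x\preceq_ny\} \]
is a quasi-ultrametric. For $x\in M_n(X)$ we have
\begin{equation}\label{eq:ball}
 \{y:d(x,y)<2^{-n}\}=\{y:x\preceq_{n+1}y\}=U_n(x).
\end{equation}
In the last equality, the inclusion from left to right holds because $U_n(x)$ is one of the sets being tested, and the other inclusion is (U2). Hence $d$ induces the topology.

Now let $X\in\Rc$, $x\in M_n(X)$ and $y\in U_n(x)$. If $y\in U_i(a)$ with $i\le n$, then $x\in U_i(a)$ by (U6). Thus $y\preceq_{n+1}x$. So the ball in \eqref{eq:ball} is unchanged when $d(x,y)$ is replaced by $\max(d(x,y),d(y,x))$. This symmetric quasi-ultrametric therefore induces the same topology.

(b) The space $M(X)$ has a closed diagonal, so it is Hausdorff. If $a,b\in M_i(X)$ and $b\in U_i(a)$, then $(b,b)\in U_i((a,b))$ by (U4). By (U5), $(a,b)\vDash\Diamond\Delta_X$, whence $a=b$. Thus each $M_i(X)$ is a discrete subspace. Finally, every neighborhood of a non-isolated point $a$ is infinite. So $(a,\dots,a)$ lies in $\overline{M(D_n)}=M(\Diamond D_n)$ for all $n$, and $a$ is crowded. By (E3) and (U1), every $U_i(a)$ has $\kappa$ elements.
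\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the implication from (1) to (3) remains. For each subobject $\varphi\ne\bot$, choose $M_0$ of size at most $\kappa$ with $M_0(\varphi)\ne\emptyset$. Proposition~\ref{prop:model} gives a model $M$ as in (3), with $M(\varphi)\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:metric}]
The implications from (4) to (3) and from (3) to (2) are clear. Theorem~\ref{thm:main} gives (1) from (2), since closedness of the diagonals is reflected by a conservative functor. If (1) holds, the spaces $M(X)$ of Proposition~\ref{prop:model} are metrizable, $\sigma$-discrete and of size at most $\kappa$. When $M(X)$ is nonempty, it embeds in $M(X)\times\QQ_\kappa$, which is homeomorphic to $\QQ_\kappa$ by Theorem~\ref{thm:Med}.
\end{proof}

\section{The depth of folding}\label{sec:hierarchy}

In this section, folding is allowed at every object.

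\begin{theorem}\label{thm:hierarchy}
For every $n\ge2$, there is a Hausdorff topological modal category $\cE_n$ which satisfies \textup{(LC)} for all acceptable loops of depth at most $n-2$, but fails it for one of depth at most $n-1$. Consequently, metric modal categories are not finitely axiomatizable relative to Hausdorff topological ones.
\end{theorem}

Finite axiomatizability refers to the first-order language of a category equipped with its two classes of arrows and its modalities.

\subsection{The spaces}
Let $L_k=\NN^k$ be the set of words of length $k$, so that $L_0=\{\varepsilon\}$. For a word $p$ and a finite set $K\subseteq\NN$, let $V_K(p)$ be the set of words $pq$ such that no letter of $q$ is in $K$. These sets form a basis of a Hausdorff topology on words, which we call the \emph{prefix topology}. They are also closed. Indeed, let $p'\notin V_K(p)$. If $p'$ is a prefix of $p$, then $V_{K'}(p')$ misses $V_K(p)$ when $K'$ contains the letters of $p$. Otherwise $V_\emptyset(p')$ misses it.

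Our sorts are
\[ X_n=L_0\cup L_1\cup\dots\cup L_n,\qquad X_k=L_0\cup L_k\cup L_{k+1}\quad(1\le k<n). \]
For $1\le k<n$, let $f_k:X_{k+1}\relto X_k$ be the identity on $L_0\cup L_{k+1}$.

Partition $\NN$ into finite \emph{cells} of unbounded sizes. For $k\ge2$, let $\Sigma_k$ be the set of words of length $k$ whose letters all lie in one cell, and put $\Sigma_1=\emptyset$. For $0\le j\le n-2$, define $P_k^j\subseteq X_k$ by
\[
P_k^j=\begin{cases}
X_k&\text{if }k\ge n-j,\\
L_0\cup\Sigma_k\cup L_{k+1}&\text{if }k=n-j-1,\\
L_0\cup\Sigma_k\cup\Sigma_k\NN\cup\Sigma_{k+1}&\text{if }k<n-j-1,
\end{cases}
\]
where $\Sigma_k\NN$ consists of the one-letter extensions of words in $\Sigma_k$. Let $\tau_j$ be the topology on $X_k$ generated by the prefix topology and $P_k^j$. The set $P_k^j\setminus L_0$ is already open in the prefix topology of $X_k$. So the basic neighborhoods of $p\ne\varepsilon$ are the sets $V_K(p)\cap X_k$, and those of $\varepsilon$ are the sets $V_K(\varepsilon)\cap P_k^j$. We also write $\tau_j$ for the induced topologies on subsets of finite products of sorts. Such a subset is \emph{invariant} if it is preserved by all permutations of $\NN$, acting letter by letter.

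\begin{lemma}\label{lem:tau}
The topologies $\tau_j$ are Hausdorff and have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each $f_k$ is continuous for each $\tau_j$.
\item For $j<n-2$, the topology $\tau_{j+1}$ is coarser than $\tau_j$, and every $\tau_{j+1}$-neighborhood of a point contains a $\tau_j$-closed $\tau_j$-neighborhood of it.
\item An invariant subset of a product of sorts has the same closure for all the $\tau_j$, and this closure is invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\tau_j$ refine the prefix topology, so they are Hausdorff.

(a) Only continuity at $\varepsilon$ is in question. It follows from $P_{k+1}^j\cap L_{k+1}\subseteq P_k^j$. This inclusion is trivial if $k\ge n-j-1$, and otherwise its left side is $\Sigma_{k+1}$.

(b) Both assertions pass to products and subspaces, so consider a sort $X_k$. The first assertion follows from $P_k^j\subseteq P_k^{j+1}$. Since the sets $V_K(p)$ are clopen, the second follows once we know that the $\tau_j$-closure of $P_k^j$ lies in $P_k^{j+1}$. If $k\ge n-j-1$, then $P_k^{j+1}=X_k$. If $k<n-j-1$, then $P_k^j$ is closed. Indeed, the points of $L_{k+1}$ are isolated, and for $p\in L_k\setminus\Sigma_k$ the set $V_K(p)$ misses $P_k^j$ when $K$ is the cell of the first letter of $p$.

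(c) We have $P_1^{n-2}=L_0\cup L_2$, and $P_k^{n-2}=X_k$ for $k\ge2$. Thus permutations act by $\tau_{n-2}$-homeomorphisms, and the $\tau_{n-2}$-closure of an invariant set $A$ is invariant. Let $(p_1,\dots,p_r)$ belong to this closure. We must show that it belongs to the $\tau_0$-closure.

Let $K$ be a finite set containing the letters of all the $p_i$. The basic $\tau_{n-2}$-neighborhood determined by $K$ contains some $(p_1q_1,\dots,p_rq_r)\in A$. Choose a permutation that fixes $K$ pointwise and sends all the letters of all the $q_i$ into one cell disjoint from $K$. It maps this tuple to an element of $A$, which we claim lies in the basic $\tau_0$-neighborhood determined by $K$. The only coordinates to check are those with $p_i=\varepsilon$ in a sort $X_k$ with $k<n$. There $q_i$ does not have length $1$, so its image lies in $L_0\cup\Sigma_k\cup\Sigma_{k+1}\subseteq P_k^0$.
\end{proof}

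\subsection{The category}
Let $\cE_n$ be the concrete modal category whose definable sets are the invariant sets, whose admissible maps are generated by the projections and the $f_k$, and whose modality is the common closure of Lemma~\ref{lem:tau}(c).

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
Each $\tau_j$ defines a conservative topological model of $\cE_n$. So $\cE_n$ is Hausdorff and satisfies (S4) and (PI). By Lemmas~\ref{lem:sound} and~\ref{lem:tau}(b), it satisfies (LC) up to depth $n-2$. In particular it is topological.

We construct, by descending induction on $k$, a relation $G_k$ from $X_k$ to $X_n$ which contains $(p,p)$ for all $p\in L_k$, and such that
\[ w_k=(f_k,\dots,f_{n-1},G_k) \]
is acceptable of depth at most $n-k$. Let $G_n$ be the identity. Given $w_{k+1}$, the loop $f_k\cdot w_{k+1}\cdot f_k^{-1}$ is acceptable by (A4). Fold it with $s=(G_{k+1},f_k^{-1})$ and $t=(1_{X_k},1_{X_k})$, and put $G_k=F(t,s)$. This relation is closed, and it contains $(q,q)$ for all $q\in L_{k+1}$. For $p\in L_k$, the pairs $(pi,pi)$ converge to $(p,p)$ in $X_k\times X_n$ as the letter $i$ tends to infinity. Hence $(p,p)\in G_k$.

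Now $G_1L_1$ contains $L_1$, whose closure in $X_n$ contains $\varepsilon$. Each $f_k$ sends $\varepsilon$ to $\varepsilon$, so $\varepsilon\in\op{w_1}L_1$. But in $X_1$, the neighborhood $L_0\cup L_2$ of $\varepsilon$ misses $L_1$. Thus (LC) fails for $w_1$.

For the last assertion, note that the instances of (LC) whose derivations have a fixed finite shape are expressed by one first-order sentence. The other axioms are also first-order. Suppose that a sentence $\chi$ axiomatized the metric categories among the Hausdorff topological ones. By compactness, $\chi$ would follow from the other axioms and finitely many shapes. It would then hold in $\cE_n$ for large $n$, although $\cE_n$ is not metric.
\end{proof}

For $n=2$, the relation $G_1$ is $\bar f_1^{-1}$. So already \eqref{eq:graph} fails in $\cE_2$.

\section{Syntactic metric modal categories}\label{sec:syntax}

\subsection{Total function symbols}
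The categories $\cE_n$ rely on partial maps. We now show that this is unavoidable. An object $I$ is \emph{injective} if every partial map $X\relto I$ extends to an arrow $X\to I$. A modal category has \emph{enough injectives} if every object embeds in an injective one. This is so for a concrete modal category whose admissible maps are total, since its products of sorts are injective.

\begin{proposition}\label{prop:injective}
A Hausdorff modal category which satisfies \textup{(S4)} and \textup{(PI)} and has enough injectives is metric.
\end{proposition}

\begin{proof}
We adapt the auxiliary sequences of \cite[\S~3.2]{GM2}. A \emph{guide} for a string $w=(R_1,\dots,R_n)$ is a sequence of arrows $g_k:X_k\to I$, for $0\le k\le n$, such that $R_k(x,y)$ entails $g_k(x)=g_{k-1}(y)$. If $C\subseteq I$ is closed, then $R_kg_k^{-1}C\le g_{k-1}^{-1}C$ and the right side is closed. Hence
\begin{equation}\label{eq:guide}
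 \op{w}g_n^{-1}C\le g_0^{-1}C.
\end{equation}

We claim that, for every acceptable loop with anchor $X$ and every arrow $g:X\to I$ with $I$ injective, there is a guide with both ends equal to $g$. The rules (A1)--(A3) clearly preserve this property.

For (A4), extend $g\circ f$ to an arrow $h$, take a guide for $w$ with ends $h$, and add $g$ at both ends.

For (A5), let $g:X\times X'\to I$. Choose embeddings $m:X\to J$ and $m':X'\to J'$ into injectives, and extend $g$ along $m\times m'$ to $h:J\times J'\to I$. If $(g_k)$ and $(g'_k)$ are guides for $w$ and $w'$ with ends $m$ and $m'$, then $(h\circ(g_k\times g'_k))$ is the required guide.

For (A6), take guides $(g_k)$ for $u\cdot s$ and $(h_k)$ for $t$, both with ends $g$. Let $r$ be the length of $u$. Then $(h_k\times g_{r+k})$ is a guide for $t\times s$ with values in $I\times I$. Since $\Delta_I$ is closed and $\Delta_X\le(g\times g)^{-1}\Delta_I$, the inequality \eqref{eq:guide} gives $F(t,s)\le(g\times g_r)^{-1}\Delta_I$. So $g_0,\dots,g_r,g$ is a guide for $u\cdot F(t,s)$. The claim follows.

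Apply the claim to an embedding $m$ of the anchor into an injective, and take $C=\Diamond mA$ in \eqref{eq:guide}. Since $A\le m^{-1}C=\Diamond A$, we obtain $\op{w}A\le\Diamond A$.
\end{proof}

\subsection{A first-order McKinsey--Tarski theorem}
Take a one-sorted first-order language with equality. For each formula $\varphi$ and each list $\bar x$ of distinct variables containing its free variables, add a relation symbol $\Diamond_{\bar x}\varphi$ of arity $|\bar x|$, and repeat this $\omega$ times. We abbreviate $(\Diamond_{\bar x}\varphi)(\bar x)$ to $\Diamond\varphi$ when $\bar x$ is fixed.

A structure \emph{on} a nonempty space $Z$ has universe $Z$. It interprets the function symbols by continuous maps and the original relation symbols by arbitrary sets. It interprets $\Diamond_{\bar x}\varphi$ as the closure of the subset of $Z^{|\bar x|}$ defined by $\varphi$.

Let $\MT$ be classical first-order logic together with the universal closures of the following formulas.
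\begin{enumerate}[label=(M\arabic*)]
\item $\forall\bar x(\varphi\to\psi)\to(\Diamond\varphi\to\Diamond\psi)$, \ $\neg\Diamond\bot$, \ $\Diamond(\varphi\vee\psi)\to\Diamond\varphi\vee\Diamond\psi$, \ $\varphi\to\Diamond\varphi$, \ $\Diamond\Diamond\varphi\to\Diamond\varphi$.
\item $(\Diamond_{\bar x}\,\varphi[\bar t/\bar y])(\bar x)\to(\Diamond_{\bar y}\varphi)(\bar t)$, for terms $\bar t$ in the variables $\bar x$.
\item $(\Diamond_{\bar x}\varphi)(\bar x)\wedge(\Diamond_{\bar y}\psi)(\bar y)\to(\Diamond_{\bar x\bar y}(\varphi\wedge\psi))(\bar x,\bar y)$, for disjoint $\bar x$ and $\bar y$.
\item $(\Diamond_{xy}\,x=y)(x,y)\to x=y$.
\item $(\Diamond_{xy}\,x\ne y)(x,x)$.
\end{enumerate}
These axioms hold on every Hausdorff space without isolated points.

\begin{theorem}\label{thm:MT}
For a metrizable space $Z$, the following are equivalent.
\begin{enumerate}
\item Every $\MT$-consistent sentence without function symbols has a model on $Z$.
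\item Every $\MT$-consistent theory in a language with at most $|Z|+\aleph_0$ symbols has a model on $Z$.
\item $Z$ is homeomorphic to $\QQ_\kappa$ for some infinite cardinal $\kappa$.
\end{enumerate}
In particular, $\QQ$ is the only separable metrizable space with these properties.
\end{theorem}

\begin{proof}
Assume (3), and let $T$ be a theory as in (2). By G\"odel's theorem, $T$ and (M1)--(M5) hold in an ordinary first-order structure $S$. Consider the sets definable in $S$ without parameters, with the tuples of terms as admissible maps. By (M1) and (M2), $\Diamond$ is well defined on these sets, and we obtain a concrete modal category $\cE$ with at most $\kappa$ arrows satisfying (S4). It satisfies (PI) by (M3). It is Hausdorff by (M4), since every diagonal is a finite meet of pullbacks of $\Delta_S$. By Proposition~\ref{prop:injective}, it is metric.

Let $M$ be a topological model of $\cE$ given by Proposition~\ref{prop:model}. The space $M(S)$ is nonempty, because $S\to1$ is a surjection. It is metrizable and $\sigma$-discrete, and it has no isolated points by (M5). So all its nonempty open sets have cardinality $\kappa$, and Theorem~\ref{thm:Med} shows that it is homeomorphic to $Z$. Interpret each symbol on $M(S)$ by applying $M$ to its interpretation in $S$. By induction, a formula defining $A$ in $S$ defines $M(A)$ in the new structure. Hence this structure is a model of $T$, which proves (2).

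Clearly (2) implies (1). Assume (1). The language can express that a definable set is closed, open or dense in another one. It can also express that a definable set $A$ is discrete: no pair $(a,a)$ with $a\in A$ lies in the closure of $\{(a,b)\in A^2:a\ne b\}$. So there is a sentence, in the relation symbols $N,<,e,p$, which says the following about the underlying space $Z$.
\begin{itemize}
\item $N$ is a nonempty discrete subspace, linearly ordered by $<$, with no last element.
\item $e$ and $p$ are the graphs of functions $Z\to N$, and $e$ is injective.
\item $\{(n,x)\in N\times Z:e(x)\le n\}$ is discrete and is closed in $N\times Z$.
\item $\{(p(x),x):x\in Z\}$ is dense in $N\times Z$.
\end{itemize}
This sentence has a model on $\QQ$: take $N=\NN$, any bijection $e$, and any $p$ whose fibers are all dense. It is therefore consistent, and so it has a model on $Z$.

In that model, $N$ is discrete, so every fiber of $p$ is dense in $Z$. Thus every nonempty open set has at least $|N|=|Z|$ points, and this cardinal is infinite. In particular no point is isolated, and there is a convergent sequence $(x_k)$ of distinct points. Each set $Z_n=\{x:e(x)\le n\}$ is closed and discrete, so it contains only finitely many $x_k$. Hence, for every $x$, there is a $k$ with $e(x)<e(x_k)$. This shows that $Z=\bigcup_kZ_{e(x_k)}$ is $\sigma$-discrete, and Theorem~\ref{thm:Med} gives (3).
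\end{proof}

The first part of the proof also shows that (M1)--(M4) are strongly complete for the class of all nonempty metrizable spaces, in languages of any cardinality.

\subsection{Complete metric spaces}
Theorem~\ref{thm:MT} leaves room for a stronger calculus to be complete for, say, the real line. We show that no effective one is. The proof codes $\omega$ by the alternation of two subsets of a linear order, in the spirit of the oscillation arguments of set theory; see \cite{VW}.

\begin{theorem}\label{thm:complete}
Let $\mathcal K$ be a class of completely metrizable spaces, at least one of which is nonempty and has no isolated points. The set of sentences without function symbols that hold in all structures on members of $\mathcal K$ is $\Pi^1_1$-hard. In particular, it is not recursively enumerable.
\end{theorem}

\begin{proof}
We use relation symbols $C,N,<,B,G$. For $x\in C$, put $\hat x=\{n\in N:B(n,x)\}$. Write $x\equiv_ny$ if $\hat x$ and $\hat y$ have the same elements $\le n$. Let $\rho$ be a sentence saying the following.
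\begin{enumerate}[label=(\roman*)]
\item $C$ is closed, and $N$ is nonempty and linearly ordered by $<$, with no last element.
\item $\{(n,x,y):x\equiv_ny\}$ is open in $N\times C\times C$.
\item Some $\hat x$ is empty. The points $x$ with $\hat x$ bounded are dense in $C$, and so are those with $\hat x$ unbounded.
\item If $\hat x$ and $\hat y$ are unbounded, then $G(x,y,-,-)$ is the graph of a function $g:N\to N$ such that, whenever $n<n'$, the interval $(g(n),g(n')]$ meets both $\hat x$ and $\hat y$.
\end{enumerate}
Some member of $\mathcal K$ contains a Cantor set $C$. It carries a model of $\rho$: take an infinite discrete $N\subseteq C$, order it in type $\omega$, and identify $C$ with $2^N$.

We claim that $N$ has order type $\omega$ in every model of $\rho$ on a completely metrizable space. Fix a complete metric $d$ on $C$. By (ii), the classes of each $\equiv_n$ are open, hence also closed. We construct points $x_k\in C$ and elements $n_0<n_1<\cdots$ of $N$ such that $\hat x_0=\hat x_1=\emptyset$ and, for every $k$,
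\[ \hat x_k\text{ is bounded by }n_k,\quad d(x_k,x_{k+2})<2^{-k},\quad x_{k+2}\equiv_{n_{k+1}}x_k,\quad \hat x_{k+2}\cap(n_{k+1},n_{k+2}]\ne\emptyset. \]
Choose $n_0<n_1$ arbitrarily. Given $x_k$ and $n_{k+1}$, the two middle conditions define a nonempty open subset $U$ of $C$. By (iii), there are $z\in U$ and $m\in\hat z$ with $m>n_{k+1}$. By (iii) again, there is $x_{k+2}\in U$ such that $x_{k+2}\equiv_mz$ and $\hat x_{k+2}$ is bounded. Let $n_{k+2}$ be a bound for it.

Let $x=\lim x_{2k}$ and $y=\lim x_{2k+1}$. Since the classes are closed, $x\equiv_{n_{k+1}}x_k$ for even $k$, and $y\equiv_{n_{k+1}}x_k$ for odd $k$. Put $J_k=(n_k,n_{k+1}]$. Then $\hat x$ has no element $\le n_0$, and it meets $J_k$ exactly when $k$ is odd. The set $\hat y$ meets $J_k$ exactly when $k$ is even and positive.

The $n_k$ are cofinal in $N$. Indeed, if $n$ bounded them, then no $x_{2k}$ would lie in the $\equiv_n$-class of $x$, which is a neighborhood of $x$. So $\hat x$ and $\hat y$ are unbounded, and $N$ is the union of the consecutive intervals $\{n:n\le n_0\},J_0,J_1,\dots$. None of these intervals meets both $\hat x$ and $\hat y$. The function $g$ of (iv) is therefore strictly increasing and takes at most one value in each of them. This proves the claim.

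Finally, let $\rho'$ be $\rho$ together with the recursive definitions of addition and multiplication on $N$, written with relation symbols. Let $\chi(P)$ be an arithmetical sentence with an additional predicate $P$. Then $\forall P\,\chi(P)$ is true if and only if $\rho'\to\chi^N$ holds in all structures on members of $\mathcal K$, where $\chi^N$ is the relativization of $\chi$ to $N$.
\end{proof}

\section{Conclusion}

Folding is exactly what must be added to the Hausdorff topological axioms in order to obtain metrizable models. It is needed at every depth when partial maps are present, and it is redundant when they all extend to total ones. In the latter setting, the second half of the McKinsey--Tarski theorem holds precisely for the spaces $\QQ_\kappa$.

Two questions are not settled here. The first is to axiomatize the semantics in which arrows must be uniformly continuous or nonexpansive, since our construction only makes them continuous. The second is to decide which metrizable spaces, other than those covered by Theorems~\ref{thm:MT} and~\ref{thm:complete}, have a recursively enumerable logic.

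\end{document}
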